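# Optimal convergence and exponential quantum advantage of Trotterized MERA for metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variational quantum eigensolver (VQE) based on the Trotterized multiscale entanglement renormalization ansatz (TMERA) has been argued to be polynomially faster than classical MERA algorithms. That argument rests on power laws in the bond dimension $\chi$, fitted for spin chains. Here, we determine the exact convergence law for Fermi seas in $D\ge2$ dimensions and find an exponential separation. Every MERA, with arbitrary non-Gaussian tensors and any number of layers, has an energy-density error $\epsilon\ge c(\ln\chi)^{-2/(D-1)}$. An explicit TMERA with $O(\ln\chi)$ Trotter steps per tensor attains this rate. In two dimensions, one VQE step at accuracy $\epsilon$ therefore takes time $O(\epsilon^{-5/2}\log^3(1/\epsilon))$. Classical MERA algorithms based on exact gradients or variational Monte Carlo need time $\exp\Omega(\epsilon^{-1/2})$. The lower bound also holds for interacting systems with a sharp Fermi surface and a finite susceptibility.

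## 1 Introduction

Fermions in two and three dimensions are among the main targets of quantum simulation. Quantum Monte Carlo generally faces a sign problem for them, and tensor network methods become expensive at high accuracy. The multiscale entanglement renormalization ansatz (MERA) [1] can be optimized on both classical and quantum computers, which allows a direct comparison of the two.

Miao and Barthel [2, 3] introduced a VQE in which every MERA tensor is a circuit of $t$ Trotter steps; see also Ref. [4]. In Ref. [3], they compare its cost per optimization step with that of four classical algorithms [5]. These use full or Trotterized tensors, with exact energy gradients (EEG) or variational Monte Carlo (VMC). Assuming

$$\epsilon\sim\chi^{-\beta},\qquad t\sim\chi^{p}, \tag{1}$$

and fitting the exponents for critical spin chains, they find a polynomial quantum advantage. They expect a larger one for $D\ge2$, where the exponents could not be determined numerically.

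Metals are the natural test in $D\ge2$. Their entanglement exceeds the area law by a logarithm [6], while MERA obey the area law [7]. For Gaussian MERA, Evenbly and Vidal observed numerically that a Fermi surface forces the number of modes per site to grow from layer to layer [8]. These facts do not fix the convergence of the energy density, which is a local quantity. Projected entangled-pair states (PEPS) also obey the area law, yet they are observed to converge as a power law for Fermi seas [9]. Constructions for free fermions use branching networks [10, 11] or quasi-local unitaries [12], and bond-dimension obstructions have been derived for chiral phases [13]. We are not aware of an earlier convergence law for MERA in metals, or of a proof of a superpolynomial advantage for the TMERA VQE.

In this paper, we prove both. Sections 2 and 3 specify the networks and models, and Sec. 4 states the convergence law that replaces Eq. (1). Section 5 proves the lower bound by limiting the fermionic correlations that a narrow causal cone can carry. Section 6 builds a matching TMERA from local cosine bases. Sections 7 and 8 derive the computation times and the quantum advantage. Section 9 discusses their scope.

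## 2 Fermionic MERA and TMERA

We consider fermions on $\mathbb Z^D$ with $D\ge2$. Each of the $T$ layers increases the lattice spacing by an integer factor $s\ge2$. A site of layer $\tau$ thus corresponds to a cube of side $s^\tau$, called a $\tau$-cell. It carries a parity-graded Hilbert space of dimension at most $\chi$, with $\chi\ge2$.

The tensors are isometries of definite fermion parity [14]. By regrading input legs, we can take them to be even. The top layer is in a product state. The network is periodic, but $T$ is arbitrary and all tensors in a unit cell may differ. Above layer $T$, we pad with trivial layers of one-dimensional sites.

The lower bound uses only the following property.

**(C)** There are integers $a$ and $R$ such that, for every $\tau$, the causal cone of a $\tau$-cell contains at most $a$ sites of layer $\tau$. The cones of two $\tau$-cells that are at least $R$ cells apart in the maximum norm are disjoint in layers $1,\dots,\tau$.

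This holds whenever the tensors have bounded range: layer $\tau'$ widens a cone by $O(s^{\tau'})$, and these widths form a geometric series. In particular, it holds for all three 2D MERA of Ref. [3].

The upper bound uses the $2^D\mapsto1$ MERA [15]. Its isometries map one site to a block of $2^D$ sites, and its disentanglers act on the diagonally shifted blocks. In a TMERA, a site consists of at most $q=\log_2\chi$ modes, each encoded in a qubit. A tensor is a brick-wall circuit of $t$ steps of parity-preserving two-qubit gates, with ancillas prepared in occupation states. The network is *homogeneous* if the tensors repeat within each layer.

## 3 Models

Below, $\int$ denotes the normalized integral over the Brillouin zone. Positive constants $c,C$ depend only on the model and the MERA type, and may change from line to line. For a periodic state, averaging over $x$ defines the momentum distribution $0\le n(k)\le1$ through

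$$\gamma(r):=\overline{\langle \hat c_x^\dagger \hat c_{x+r}\rangle}=\int e^{ik\cdot r}\,n(k).$$

We write $n_0,\gamma_0$ for the ground state, and $\epsilon:=e-e_{\rm gs}$ for the error of the energy density.

*Fermi seas.* — Let $\hat H_0=\sum_{x,y}h_{xy}\hat c_x^\dagger \hat c_y$ have the dispersion

$$\xi(k)=\Xi(\cos k_1,\dots,\cos k_D), \tag{2}$$

where $\Xi$ is a real polynomial. We assume that the Fermi surface $\{\xi=0\}$ is nonempty and that $\nabla\xi\neq0$ on it. An example is $\xi=-2\cos k_1-2\cos k_2-\mu$ with $0<|\mu|<4$. The assumptions imply

$$\int \mathbb 1(|\xi|\le w)\le Cw\qquad\text{for all } w>0. \tag{3}$$

*General metals.* — Let $\hat H$ be translation invariant, even and of finite range, possibly with interactions. If there are several flavors, $\hat c_x$ refers to one of them. We use two properties.

**(F1)** *Sharp Fermi surface.* For one lattice direction, say $e_1$, there are $z_1,z_2,u_0>0$ with

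$$z_1u\le\|n_0(\cdot+ue_1)-n_0\|_2^2\le z_2u\qquad(0<u\le u_0).$$

**(F2)** *Finite susceptibility.* There is a $\kappa>0$ such that, for all real trigonometric polynomials $g$, the ground-state energy density of $\hat H+\sum_kg(k)\hat n_k$ obeys

$$e_{\rm gs}[g]\ge e_{\rm gs}+\int g\,n_0-\kappa\|g\|_\infty^2 .$$

Both properties hold for $\hat H_0$, where $n_0=\mathbb 1(\xi<0)$. On each line parallel to $e_1$, $n_0$ has a bounded number of jumps, which gives $z_2$. Choose $e_1$ such that $\partial_1\xi\ne0$ at some Fermi point. Near that point, the Fermi surface is a graph across which $n_0$ jumps by one, which gives $z_1$. Finally, $\min(\xi+g,0)-(\xi+g)n_0$ vanishes where $|\xi|>\|g\|_\infty$ and is at least $-\|g\|_\infty$ elsewhere. So Eq. (3) implies (F2).

## 4 Convergence in the bond dimension

**Theorem 1.**

(a) *If $\hat H$ satisfies (F1) and (F2), then every MERA with property (C) has*

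$$\epsilon\ge c\,(\ln\chi)^{-2/(D-1)}. \tag{4}$$

(b) *For $\hat H_0$ and every $L=2^T$, there is a homogeneous $2^D\mapsto1$ TMERA with $T$ layers and*

$$q\le CL^{D-1},\qquad t\le CL^{D-1},\qquad\epsilon\le CL^{-2}. \tag{5}$$

For Fermi seas, the smallest bond dimension that reaches accuracy $\epsilon$ is therefore

$$\chi=\exp\Theta\big(\epsilon^{-(D-1)/2}\big).$$

No exponent $\beta>0$ exists in Eq. (1). Moreover, TMERA with $t=O(q)$ are optimal among all MERA up to a constant factor in $\epsilon$.

## 5 Lower bound for arbitrary tensors

*Correlations through a narrow cone.* — We first bound the summed two-point correlations between two regions. The tool is the fermionic partial transpose of Shapourian, Shiozaki, and Ryu [16].

**Lemma 1.** *Let $A,B$ be disjoint finite sets of modes. If a state obeys $\hat\rho\le\Lambda\,\hat\sigma_A\otimes\hat\sigma_B$ with even states $\hat\sigma_A,\hat\sigma_B$, then*

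$$\sum_{x\in A,\,y\in B}|\operatorname{Tr}\hat\rho\,\hat c_x^\dagger\hat c_y|^2\le\tfrac12\ln\Lambda .$$

*Proof.* A singular value decomposition gives orthonormal modes $\hat a_j$ in $A$ and $\hat b_j$ in $B$ with $\operatorname{Tr}\hat\rho\,\hat a_j^\dagger\hat b_j=s_j\ge0$. The left-hand side equals $\Sigma:=\sum_js_j^2$. Define

$$\hat X=2\sum_js_j(\hat a_j^\dagger\hat b_j+\hat b_j^\dagger\hat a_j)=\sum_\mu\lambda_\mu\hat p_\mu,\qquad \hat p_\mu=i\hat\alpha_\mu\hat\beta_\mu .$$

Here $\hat\alpha_\mu$ and $\hat\beta_\mu$ are mutually anticommuting Majorana operators in $A$ and $B$, and each $s_j$ occurs twice among the $\lambda_\mu$. The $\hat p_\mu$ are commuting Hermitian involutions. We have $\operatorname{Tr}\hat\rho\hat X=4\Sigma$ and $\sum_\mu\lambda_\mu^2=2\Sigma$.

Let $\vartheta$ be the linear map that reverses the order of Majorana products in $B$. Since $\vartheta(\hat O^\dagger\hat O)=\vartheta(\hat O)\vartheta(\hat O)^\dagger$, composing $\hat\sigma_B$ with $\vartheta$ gives another even state $\hat\sigma_B'$. For even $m$, $\vartheta$ multiplies a product of $m$ distinct Majorana operators by $i^m$.

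Expand $e^{\hat X}=\prod_\mu(\cosh\lambda_\mu+\hat p_\mu\sinh\lambda_\mu)$. In a product of even states, terms with an odd number of factors $\hat p_\mu$ have zero expectation, and the others factorize. Hence

$$\langle e^{\hat X}\rangle_{\sigma_A\otimes\sigma_B}=\Big\langle\prod_\mu(\cosh\lambda_\mu+i\hat p_\mu\sinh\lambda_\mu)\Big\rangle_{\sigma_A\otimes\sigma'_B}\le\prod_\mu\sqrt{\cosh2\lambda_\mu}\le e^{2\Sigma},$$

where each factor was bounded by its operator norm. Jensen's inequality now gives $e^{4\Sigma}\le\operatorname{Tr}\hat\rho\,e^{\hat X}\le\Lambda e^{2\Sigma}$. ∎

**Lemma 2.** *For every MERA with property (C) and every $\ell\ge1$,*

$$\sum_{|r|_\infty\ge\ell}|\gamma(r)|^2\le C\ell^{-D}\ln\chi . \tag{6}$$

*Proof.* Let $A,B$ be $\tau$-cells that are at least $R$ cells apart, with $\tau\ge1$. Tensors outside their causal cones cancel. Since the cones are disjoint, the reduced state is $\hat\rho_{AB}=(\mathcal E_A\otimes\mathcal E_B)(\hat\rho')$. Here $\mathcal E_A,\mathcal E_B$ are parity-preserving channels, and $\hat\rho'$ is a state of at most $2a$ sites of layer $\tau$.

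From $\hat\rho'\le\mathbb 1$ we get $\hat\rho_{AB}\le\chi^{2a}\hat\sigma_A\otimes\hat\sigma_B$, where $\hat\sigma_A,\hat\sigma_B$ are the images of the maximally mixed states. By Lemma 1,

$$\sum_{x\in A,\,y\in B}|\langle\hat c_x^\dagger\hat c_y\rangle|^2\le a\ln\chi .$$

If $x\in A$ and $Rs^\tau\le|r|_\infty<Rs^{\tau+1}$, then $x+r$ lies in a cell that is between $R$ and $Rs$ cells away from $A$. There are at most $(2Rs+1)^D$ such cells. Using $|\gamma(r)|^2\le\overline{|\langle\hat c_x^\dagger\hat c_{x+r}\rangle|^2}$, we obtain

$$\sum_{Rs^\tau\le|r|_\infty<Rs^{\tau+1}}|\gamma(r)|^2\le(2Rs+1)^D\,s^{-\tau D}\,a\ln\chi .$$

Summing over $\tau$ proves the claim for $\ell\ge Rs$. For smaller $\ell$, it follows from $\sum_r|\gamma(r)|^2=\|n\|_2^2\le1$. ∎

*Correlations of a Fermi surface.* — A metal has a much heavier tail. By Parseval's identity, the squared norm in (F1) equals $\sum_r4\sin^2(ur_1/2)|\gamma_0(r)|^2$.

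Let $\ell\ge1/u_0$. Setting $u=1/\ell$ and using $4\sin^2(y/2)\ge y^2/2$ for $|y|\le1$ gives $\sum_{|r_1|<\ell}r_1^2|\gamma_0(r)|^2\le2z_2\ell$. For every $u\le u_0$, it follows that

$$z_1u\le2z_2\ell u^2+4\sum_{|r_1|\ge\ell}|\gamma_0(r)|^2 .$$

The choice $u=z_1/(4z_2\ell)$ yields

$$\sum_{|r|_\infty\ge\ell}|\gamma_0(r)|^2\ge\frac{z_1^2}{32z_2\ell}. \tag{7}$$

*Proof of Theorem 1(a).* Take $\ell=C'(\ln\chi)^{1/(D-1)}$. Choose $C'$ so large that $\ell\ge\max(1,1/u_0)$ and that the bound (6) is at most a quarter of the bound (7). The triangle inequality and $|n-n_0|\le1$ give

$$\delta:=\|n-n_0\|_1\ge\|n-n_0\|_2^2\ge\frac{z_1^2}{128z_2\ell}\ge c\,(\ln\chi)^{-1/(D-1)} . \tag{8}$$

The variational principle gives $e+\int gn\ge e_{\rm gs}[g]$. With (F2), this becomes

$$\epsilon\ge\int g\,(n_0-n)-\kappa\|g\|_\infty^2 .$$

Let $g$ run through the Fejér means of $\frac{\delta}{2\kappa}\operatorname{sgn}(n_0-n)$. They are bounded by $\delta/(2\kappa)$ and converge in $L^1$. Thus $\epsilon\ge\delta^2/(4\kappa)$, and Eq. (4) follows from Eq. (8). ∎

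## 6 An optimal Trotterized MERA

The construction has three steps. We first find a circuit with MERA geometry that acts on all modes and nearly conserves single-particle energies. We then adjust it so that modes far from the Fermi surface can be dropped exactly. Finally, we bound the energy.

We work on a torus of $N$ sites whose side is a large multiple of $L$, and let $N\to\infty$ at the end. Operators without hats act on the single-particle space. A Slater determinant is described by its projector $\Gamma$ and has energy $\operatorname{Tr}(h\Gamma)$.

*Local cosine circuits.* — We use the folding operators of local cosine bases [17]. Begin in one dimension, with sites at half-integers. Let $J=(S+S^{-1})/2$, where $S$ is the shift.

Around an integer $x_0$, write $\mathbf f(x)=(f(x_0+x),f(x_0-x))^{\mathsf T}$ for $x>0$. Then $J$ acts as $\frac12[\mathbf f(x+1)+\mathbf f(x-1)]$ with the boundary rule $\mathbf f(-\frac12)=\sigma^x\mathbf f(\frac12)$. To *cut* at $x_0$ means to replace $\sigma^x$ by $\sigma^z$ in this rule.

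For $\ell=1,2,4,\dots$, let $J_\ell$ be $J$ cut at all multiples of $\ell$. It is Hermitian and block diagonal. On the block $(0,\ell)$, its eigenvectors are $\cos kx$ with eigenvalues $\cos k$, where $k=\pi(j+\frac12)/\ell$ and $0\le j<\ell$.

In $D$ dimensions, $h=\Xi(J^{(1)},\dots,J^{(D)})$. Define $h_\ell=\Xi(J_\ell^{(1)},\dots,J_\ell^{(D)})$, which is block diagonal with respect to cubes of side $\ell$. Its eigenvalues on one cube are the values of $\xi$ on a grid of spacing $\pi/\ell$ in $[0,\pi]^D$. Since $\xi$ is Lipschitz and even in each variable, Eq. (3) gives

$$\#\{\text{eigenvalues per cube in }[-w,w]\}\le C(w+1/\ell)\,\ell^D . \tag{9}$$

For an operator $X$ with assigned input and output Hamiltonians, write $\partial X:=h_{\rm out}X-Xh_{\rm in}$.

**Lemma 3.** *There are unitaries $U_\ell,Y_\ell,W_\ell$ with $U_1=\mathbb 1$ and $U_{2\ell}=U_\ell Y_\ell W_\ell$, and with the following properties.*

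*(i) $W_\ell$ is a direct sum of identical blocks on the cubes of side $2\ell$. The same holds for $Y_\ell$ with these cubes shifted by $(\ell,\dots,\ell)$.*

*(ii) For every $m\ge1$, $\|\partial^mX\|\le C_m\ell^{-m}$ in the three cases*

$$(X;h_{\rm out},h_{\rm in})=(U_\ell;h,h_\ell),\quad(Y_\ell;h_\ell,h_\ell),\quad(W_\ell;h_\ell,h_{2\ell}).$$

*Proof.* First take one dimension, with $J$ in place of $h$. Fix a smooth function $\theta$ that equals $\pi/4$ on $[0,\frac18]$ and vanishes on $[\frac14,\infty)$. Let $\mathsf R(\phi)=e^{-i\phi\sigma^y}$.

Let $U_\ell$ act as $\mathbf f(x)\mapsto\mathsf R(\theta(x/\ell))\mathbf f(x)$ around every multiple of $\ell$. Then $U_1=\mathbb 1$. Factor $U_\ell=U_\ell^{\rm e}U_\ell^{\rm o}$ according to even and odd multiples of $\ell$, and set

$$Y_\ell=(U_\ell^{\rm e})^\dagger U_{2\ell},\qquad W_\ell=(U_\ell^{\rm o})^\dagger .$$

The operators $U_\ell^{\rm e}$ and $U_{2\ell}$ act within distance $\ell/2$ of the even multiples. The operator $U_\ell^{\rm o}$ acts within distance $\ell/4$ of the odd multiples. These supports are disjoint, which proves the product formula and (i).

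Around each cut where it acts, $X$ multiplies $\mathbf f(x)$ by $\mathsf R(\phi(x/\ell))$. The profile $\phi(y)$ is $\theta(y)$, $\theta(y/2)-\theta(y)$, or $-\theta(y)$, respectively. It is constant for $y\le\frac18$. Because

$$\mathsf R(\pi/4)\,\sigma^z=\sigma^x\,\mathsf R(\pi/4),$$

this constant rotation converts the input boundary rule into the output boundary rule in all three cases. Where $X$ is the identity, the two Hamiltonians agree.

Hence $\partial X$ is supported within one site of the zones where $\phi$ varies. For $\ell>16m$, these zones, widened by $m$ sites, meet neither a cut nor each other. There, for a matrix-valued multiplication operator $F$,

$$\partial(FS^j)=\tfrac12\sum_\pm\,[F(\cdot\pm1)-F]\,S^{j\pm1}.$$

So $\partial^mX$ is a bounded combination of shifts multiplied by $m$-th differences of $\mathsf R(\phi(x/\ell))$. These are $O(\ell^{-m})$. For $\ell\le16m$, the trivial bound $\|\partial^mX\|\le2^m$ suffices.

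In $D$ dimensions, take $D$-th tensor powers. Let $\mathcal L_\nu$ be left multiplication by $J^{(\nu)}_{\rm out}$, and let $\mathcal R_\nu$ be right multiplication by $J^{(\nu)}_{\rm in}$. These maps commute and have norm at most one. For suitable polynomials $p_\nu$,

$$\partial=\Xi(\mathcal L)-\Xi(\mathcal R)=\sum_\nu p_\nu(\mathcal L,\mathcal R)(\mathcal L_\nu-\mathcal R_\nu).$$

Thus $\partial^m(X^{\otimes D})$ is a finite sum of bounded maps applied to $\bigotimes_\nu\partial^{m_\nu}X$ with $\sum_\nu m_\nu=m$. This proves (ii). ∎

*Dropping modes exactly.* — Let $G$ be one block of $W_\ell$ or $Y_\ell$, and restrict $h_{\rm in},h_{\rm out}$ to its cube. For an energy window $w$, define the spectral projectors

$$P_\pm=\mathbb 1(\pm h_{\rm in}>w),\qquad Q_\pm=\mathbb 1(\pm h_{\rm out}>2w).$$

From here on, $\|\cdot\|_1$ denotes the trace norm.

**Lemma 4.** *There is a constant $K_0\ge1$ such that, for $w\ell\ge K_0$, some unitary $\tilde G$ satisfies*

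$$\tilde GP_\pm\tilde G^\dagger\ge Q_\pm,\qquad\|\tilde G-G\|_1\le Cw\ell^D(w\ell)^{-5}. \tag{10}$$

*Proof.* Put $\Pi_\pm=GP_\pm G^\dagger$ and $Z_\pm=(\mathbb 1-\Pi_\pm)Q_\pm$. We first show that $Z_+$ is small; $Z_-$ is treated in the same way.

For $j\ge1$, let $Q_j=\mathbb 1(2^jw<h_{\rm out}\le2^{j+1}w)$. Consider the operators of the form $X=Q_jX(\mathbb 1-P_+)$. The two spectra involved are separated by at least $2^{j-1}w$. Therefore

$$X=\int_0^\infty e^{-yh_{\rm out}}(\partial X)e^{yh_{\rm in}}\,dy,\qquad\|X\|\le\frac{\|\partial X\|}{2^{j-1}w}.$$

The map $\partial$ preserves this form. Applying the inequality five times and using Lemma 3 gives $\|Q_jG(\mathbb 1-P_+)\|\le C(2^jw\ell)^{-5}$. By Eq. (9), $Q_j$ has rank at most $C2^jw\ell^D$. Summing over $j$,

$$\|Z_\pm\|\le C(w\ell)^{-5},\qquad\|Z_\pm\|_1\le Cw\ell^D(w\ell)^{-5}.$$

Choose $K_0$ such that $\|Z_\pm\|<1$. Then $\Pi_\pm Q_\pm$ is injective on the range of $Q_\pm$. Its polar part $F_\pm$ maps this range isometrically into the range of $\Pi_\pm$.

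Write the eigenvalues of $Q_\pm\Pi_\pm Q_\pm$ on the range of $Q_\pm$ as $\cos^2\varphi_i$, with $0\le\varphi_i<\pi/2$. The singular values of $Z_\pm$ are $\sin\varphi_i$, and those of $F_\pm-Q_\pm$ are $\sqrt{2-2\cos\varphi_i}\le\sqrt2\sin\varphi_i$. Since $\Pi_+\Pi_-=0$, the sum $F=F_++F_-$ is a partial isometry with initial projector $Q=Q_++Q_-$, and

$$\|F-Q\|_1\le\sqrt2\,(\|Z_+\|_1+\|Z_-\|_1).$$

It remains to extend $F$ to a unitary. Let $M=F+(\mathbb 1-FF^\dagger)(\mathbb 1-Q)$. Then

$$M-\mathbb 1=(F-Q)-F(F-Q)^\dagger(\mathbb 1-Q),$$

so $\|M-\mathbb 1\|_1\le2\|F-Q\|_1$. The operator $M$ acts as $F$ on the range of $Q$. It maps the complement of that range into the complement of the range of $F$. Its unitary polar factor $V$ can therefore be chosen with $VQ=F$.

A unitary polar factor is a closest unitary in every unitarily invariant norm [18]. Hence $\|M-V\|_1\le\|M-\mathbb 1\|_1$, and $\|V-\mathbb 1\|_1\le4\|F-Q\|_1$. Finally, $V$ maps the range of $Q_\pm$ into that of $\Pi_\pm$, so $\tilde G=V^\dagger G$ satisfies Eq. (10). ∎

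*The tensor network.* — Start from $\Gamma=\mathbb 1(h_L<0)$, which is a product state over the top cells. For $\ell=L/2,L/4,\dots,1$, apply first $\tilde W_\ell$ and then $\tilde Y_\ell$. These are obtained by applying Lemma 4 to each block, with the windows

$$w=\frac{KL}{4\ell^2}\ \text{ for }W_\ell,\qquad w=\frac{KL}{2\ell^2}\ \text{ for }Y_\ell . \tag{11}$$

Here $K=\max(2K_0,|\Xi(0)|)$, so that $w\ell\ge K_0$ throughout. The output window $2w$ of each step is the input window of the next.

Call a mode *active* if its block energy lies within the current window. Initially, $P_-\le\Gamma\le\mathbb 1-P_+$. By Eq. (10), this implies

$$Q_-\le\tilde G\Gamma\tilde G^\dagger\le\mathbb 1-Q_+. \tag{12}$$

By induction, all modes below the window are exactly filled at every stage, and all modes above it are exactly empty. After the last step, all physical modes are active because $h_1=\Xi(0)\mathbb 1$.

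Define each renormalized site to consist of the active modes of its cube. By Eqs. (9) and (11), there are at most

$$Cw\ell^D\le CL\ell^{D-2}\le CL^{D-1}$$

of them. This is the bound on $q$.

The active output space of a block $\tilde G$ is the orthogonal sum of three parts:

- the image of the active input space;
- the range of $\tilde GP_-\tilde G^\dagger-Q_-$, which is filled;
- the range of $\tilde GP_+\tilde G^\dagger-Q_+$, which is empty.

On active modes, the block thus appends filled and empty ancillas and then applies a number-conserving Gaussian unitary. For $\tilde W_\ell$, this is an isometry from one site to $2^D$ sites. For $\tilde Y_\ell$, we let the preceding isometries append the ancillas, so that it becomes a unitary disentangler on a shifted block. The result is a homogeneous $2^D\mapsto1$ MERA.

A number-conserving Gaussian unitary on $m$ modes is a brick-wall circuit of depth $O(m)$ made of two-mode gates [19]. Here $m\le2^Dq$, so $t=O(q)$.

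*Energy of the network.* — At each stage, let $\mathcal U$ be the product of the *unmodified* gates that remain to be applied. It equals $U_{2\ell}$ before $W_\ell$, then $U_\ell Y_\ell$, and then $U_\ell$. We follow the quantity

$$E=\operatorname{Tr}(\mathcal U^\dagger h\,\mathcal U\,\Gamma).$$

At the end, $\mathcal U=\mathbb 1$ and $E$ is the energy of the TMERA.

Consider first the initial value of $E$. Write $h=h_+-h_-$ in terms of its positive and negative parts. For an orthonormal eigenbasis $h_Lv=\lambda_vv$, put $\psi_v=U_Lv$. Then

$$E-E_{\rm gs}=\sum_{\lambda_v<0}\langle\psi_v|h_+|\psi_v\rangle+\sum_{\lambda_v\ge0}\langle\psi_v|h_-|\psi_v\rangle .$$

Lemma 3 gives $\|(h-\lambda_v)^m\psi_v\|=\|(\partial^mU_L)v\|\le C_mL^{-m}$. If $y$ and $\lambda$ lie on opposite sides of zero, then $|y|\le|y-\lambda|$ and $|y|\le|y-\lambda|^4/|\lambda|^3$. Each term is therefore at most $C\min(L^{-1},L^{-4}|\lambda_v|^{-3})$.

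By Eq. (9), at most $CN2^j/L$ eigenvalues have $|\lambda_v|\le2^j/L$, for $j\ge0$. Summing over dyadic shells,

$$E-E_{\rm gs}\le CNL^{-2}\sum_{j\ge0}2^{-2j}\le CNL^{-2}. \tag{13}$$

Now consider one step, and let $G,\tilde G,Q_\pm$ denote direct sums over all cubes. The unmodified gate would leave $E$ unchanged. The modified gate changes it by $\operatorname{Tr}(\mathcal U^\dagger h\,\mathcal U\Delta)$, where $\mathcal U$ refers to the stage after the step and

$$\Delta=\tilde G\Gamma\tilde G^\dagger-G\Gamma G^\dagger,\qquad\|\Delta\|_1\le CNw(w\ell)^{-5}.$$

By Lemma 3, $\|\mathcal U^\dagger h\,\mathcal U-h_\ell\|\le C/\ell\le Cw$. Modes outside the window can only lower the block energy, because Eq. (12) gives

$$\operatorname{Tr}(h_\ell Q_+\Delta)=-\operatorname{Tr}(h_\ell Q_+G\Gamma G^\dagger)\le0,$$

$$\operatorname{Tr}(h_\ell Q_-\Delta)=\operatorname{Tr}\big[h_\ell Q_-(\mathbb 1-G\Gamma G^\dagger)\big]\le0 .$$

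On the active modes, $h_\ell$ has norm at most $2w$. So the step raises $E$ by at most

$$Cw\|\Delta\|_1\le CNw^{-3}\ell^{-5}\le CN\ell/L^3 .$$

Summing over $\ell=1,2,\dots,L/2$ gives $CNL^{-2}$. Together with Eq. (13) and $E_{\rm gs}/N\to e_{\rm gs}$, this proves Theorem 1(b). ∎

## 7 Computational time complexity

*TMERA VQE.* — We use the cost model of Refs. [2, 3]. A homogeneous TMERA has $O(qtT)$ distinct gates, and its causal-cone circuits have depth $O(tT)$. Estimating all gradient components to accuracy $\epsilon$ takes time

$$O\Big(\frac{qt^2T^2}{\epsilon^2}\Big)\qquad\text{or}\qquad O\Big(\frac{qt^2T^2}{\epsilon}\log\frac1\epsilon\Big), \tag{14}$$

with direct sampling or quantum amplitude estimation (QAE), respectively. At most $O(qT)$ qubits are needed.

For fermions, we order the $O(q)$ modes in the causal cone along a Jordan–Wigner line. In each layer, fermionic swap networks of depth $O(q)$ bring the legs of each tensor together and move departing modes to one end. This replaces $t$ by $t+O(q)$ in Eq. (14), which does not change the bounds (5).

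*Classical algorithms.* — The four algorithms of Refs. [3, 5] store causal-cone states or density operators as dense arrays. One optimization step therefore takes at least $\chi$ operations, where $\chi$ is the largest site dimension. The actual contraction costs are high powers of $\chi$, but we do not need this.

## 8 Quantum advantage

*Fermi seas.* — As in Ref. [3], we compare the costs of one optimization step for networks that are large enough to reach accuracy $\epsilon$.

**Theorem 2.** *Consider $\hat H_0$ in $D\ge2$ dimensions and $\epsilon\to0$. A TMERA that reaches accuracy $\epsilon$ admits VQE steps in time*

$$O\big(\epsilon^{-(3D-1)/2}\log^3(1/\epsilon)\big)$$

*on $O(\epsilon^{-(D-1)/2}\log(1/\epsilon))$ qubits. For every MERA with property (C) that reaches accuracy $\epsilon$, each of the four classical algorithms needs time and memory*

$$\exp\Omega\big(\epsilon^{-(D-1)/2}\big).$$

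*Proof.* Choose $L=\Theta(\epsilon^{-1/2})$ in Theorem 1(b). Then $q,t=O(\epsilon^{-(D-1)/2})$ and $T=O(\log(1/\epsilon))$. Insert these in Eq. (14). The classical bound follows from Eq. (4) and Sec. 7. ∎

Up to logarithmic factors in the quantum costs, the results are as follows.

| | VQE with QAE | VQE with sampling | Classical EEG or VMC |
|---|---|---|---|
| $D=2$ | $\epsilon^{-5/2}$ | $\epsilon^{-7/2}$ | $\exp\Omega(\epsilon^{-1/2})$ |
| $D=3$ | $\epsilon^{-4}$ | $\epsilon^{-5}$ | $\exp\Omega(\epsilon^{-1})$ |

The separation does not require QAE. It also persists if the optimizer needs gradients to any polynomially higher precision.

*Interacting systems.* — Let $\hat H=\hat H_0+\lambda\sum_x\hat v_x$, with translation-invariant, even, finite-range interactions and $\|\hat v_x\|\le1$. For any state, the errors $\epsilon$ with respect to $\hat H$ and $\hat H_0$ differ by at most $2|\lambda|$. Both bounds of Theorem 2 therefore hold for accuracies $\epsilon\ge3|\lambda|$, with constants independent of $\lambda$.

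At fixed coupling and $\epsilon\to0$, the classical bound holds whenever (F1) and (F2) do. A polynomial quantum cost follows from one further hypothesis. Suppose that, on an open cube of side $\ell$, a circuit of depth $\mathrm{poly}(\ell)$ prepares a state within $O(\ell^{D-1})$ of the ground-state energy. The product of these states is a TMERA whose top isometries contain the circuits and whose lower layers only regroup modes. It has $q=O(\ell^D)$, $t=\mathrm{poly}(\ell)$, and $\epsilon=O(1/\ell)$, so the advantage is again exponential. We do not prove these three hypotheses for any model at fixed coupling. A superconducting instability, for example, would destroy (F1).

## 9 Discussion

*Quantum advantage.* — The separation has a simple origin. Resolving a Fermi surface to momentum accuracy $1/L$ gives an energy error of order $L^{-2}$, and it requires of order $L^{D-1}$ modes to pass through one renormalized site. The VQE pays polynomially in this number, while dense contraction pays exponentially. Lemma 2 shows that neither non-Gaussian tensors nor additional layers remove the requirement.

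*Scope.* — As in Ref. [3], the comparison concerns the cost per step of general-purpose MERA algorithms. It is not a lower bound for all classical methods, and it does not bound the number of optimization steps. Like most benchmark chains of that work, $\hat H_0$ is exactly solvable. A MERA restricted to Gaussian tensors can also be contracted efficiently, although this shortcut is lost for the generic gates needed to treat interactions.

Networks without property (C) are not covered. These include branching MERA [10, 11] and PEPS, for which Cirac and Trivedi recently proved that polynomial bond dimension suffices for the half-filled square lattice [20]. Our results make no statement about $D=1$.

*Conclusion.* — For Fermi seas in $D\ge2$ dimensions, we have shown the following.

(a) The optimal MERA accuracy is $\Theta((\ln\chi)^{-2/(D-1)})$, so the power laws (1) do not apply.

(b) Explicit Trotterized tensors of depth $O(\ln\chi)$ attain this accuracy.

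(c) The advantage of the TMERA VQE over the four classical MERA algorithms is exponential in a power of $1/\epsilon$, with no fitted or assumed scaling law.
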